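\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aa}{\mathcal{A}^{\mathrm{alg}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\begin{document}

\title[Mock theta functions and Hecke operators]
{Two Hecke operators characterize mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

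\begin{abstract}
Dyson asked for a theory of Ramanujan's mock theta functions comparable to
Hecke's theory of modular forms. Mock theta functions, among them Dyson's rank
function at roots of unity, satisfy linear Hecke relations modulo weakly
holomorphic modular forms. We prove a converse. Suppose that a $q$-series has
integer coefficients, converges in the unit disc, and satisfies such relations
in a weight $k\ne1$ at two primes. Then, up to a series which satisfies Hecke
relations with no error term, it is a modular form or a mock theta function of
weight $1/2$ or $3/2$. For $k<1$ we determine the correction explicitly. No
transformation law and no behaviour at roots of unity is assumed. We also show
that for $k<1$ an eigenform relation at a single prime forces a dissection
identity like Ramanujan's identity for the rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

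The rank of a partition was introduced by Dyson \cite{Dy44} to explain
Ramanujan's congruences
\[
p(5n+4)\equiv0\pmod 5,\qquad p(7n+5)\equiv0\pmod 7,
\]
and Atkin and Swinnerton-Dyer \cite{AS} confirmed that it does so. Counting
partitions by rank and size gives the series
\[
R(w,q)=\sum_{n\ge0}q^{n^2}\prod_{j=1}^n\frac1{(1-wq^j)(1-w^{-1}q^j)} .
\]
The case $w=-1$ is one of Ramanujan's third order mock theta functions. When $w$
is a primitive fifth root of unity, an identity in the Lost Notebook writes
$R(w,q)$ as a sum of theta quotients and two non-modular series, and these two
occupy only two residue classes of exponents mod $5$. Following Zwegers
\cite{Zw}, Bringmann and Ono \cite{BO10} completed $R(\zeta,q)$, for roots of
unity $\zeta$, to a harmonic Maass form of weight $1/2$. Garvan \cite{Ga} made
their transformation laws explicit and found an identity of Ramanujan's kind for
every prime greater than $3$.

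Behind this work lies a question from Dyson's lecture at the Ramanujan centenary
\cite{Dy88}. Can the mock theta functions be given a structure like the one
which Hecke gave to Jacobi's theta functions? The theory of harmonic Maass forms
supplies transformation laws, but it does not single out Ramanujan's functions.
Every cusp form is the shadow of a harmonic Maass form, and the requirement that
the shadow be a theta series has to be written into the definition. Moreover no
harmonic Maass form with a pole is a Hecke eigenform. We show that the Hecke
operators nevertheless characterize the mock theta functions, and that two of
them are enough.

Throughout, $q=\exp(2\pi iz)$ with $z$ in the upper half-plane $\mathfrak h$. We
fix $k\in\frac12\Z$, a positive multiple $N$ of $4$, and a Dirichlet character
$\chi$ mod $N$. We write
\[
M_k\subset M_k^!\subset H_k
\]
for the spaces of holomorphic modular forms, weakly holomorphic modular forms,
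and harmonic Maass forms with cuspidal shadow, all of weight $k$ and character
$\chi$ on $\Gamma_0(N)$. In half-integral weight we use Shimura's conventions
\cite{Sh73}. Each $F\in H_k$ has an expansion
\begin{equation}\label{eq:F}
F=F^++\sum_{n\ge1}b(n)\,\Gamma(1-k,4\pi n\,\Im z)\,q^{-n},
\end{equation}
where $F^+$ is a Laurent series in $q$. Its shadow is the cusp form
\[
\xi F=-\sum_{n\ge1}(4\pi n)^{1-k}\,\overline{b(n)}\,q^n
\]
of weight $2-k$. As in Zagier \cite{Za}, we call $F^+$ a \emph{mock theta
function} if $k\in\{\frac12,\frac32\}$ and $\xi F$ is a linear combination,
possibly zero, of unary theta series $\sum_n\psi(n)\,n^{3/2-k}q^{tn^2}$.

Let $p\nmid N$ be prime. We put
\begin{align*}
Q&=p, & \alpha&=0, & \beta&=\chi(p)p^{k-1} && \text{if $k\in\Z$},\\
Q&=p^2, & \alpha&=\chi(p)\leg{-1}{p}^{k-\frac12}p^{k-\frac32}, &
\beta&=p\,\alpha^2 && \text{if $k\notin\Z$}.
\end{align*}
The Hecke operator of weight $k$ acts on an arbitrary $q$-series by
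\begin{equation}\label{eq:T}
T_p\sum_n a(n)q^n=\sum_n\Bigl(a(Qn)+\alpha\leg np a(n)+\beta\,a(n/Q)\Bigr)q^n .
\end{equation}

\begin{definition}
A $q$-series $f$ is \emph{$T_p$-finite modulo} a space $W$ if $P(T_p)f\in W$ for
some nonzero polynomial $P$. If $W=0$ we say that $f$ is \emph{$T_p$-finite}.
We let $\A$ be the complex span of the series in $\Z((q))$ which converge for
$0<|q|<1$.
\end{definition}

Every mock theta function is $T_p$-finite modulo $M_k^!$, because its shadow
lies in a finite-dimensional space. For instance $f=q^{-1}R(-1,q^{24})$ is a
mock theta function with $N=144$ and $\chi=\leg{12}{\cdot}$ \cite{BO06}, and
\begin{equation}\label{eq:example}
T_pf-\leg{-3}{p}\Bigl(1+\frac1p\Bigr)f\in M^!_{1/2}\qquad(p>3).
\end{equation}
Relations of this type were studied by Ahlgren and Kim \cite{AK}. Our main result
is the converse.

\begin{theorem}\label{thm:main}
Let $k\ne1$, let $\PP$ be a set of at least two primes not dividing $N$, and let
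$f\in\A$. Then $f$ is $T_p$-finite modulo $M_k^!$ for every $p\in\PP$ if and only
if
\[
f=F^++e,
\]
where $F\in H_k$ and
\begin{enumerate}
\item[(i)] $F$ is weakly holomorphic, or $k\in\{\frac12,\frac32\}$ and $F^+$ is a
mock theta function;
\item[(ii)] $e$ is $T_p$-finite for every $p\in\PP$.
\end{enumerate}
If $k<1$ and $k\neq\frac12$ then $e$ is constant. If $k=\frac12$ then there are
constants $c_t$ such that
\begin{equation}\label{eq:e}
e=c_0+\sum_t c_t\sum_n\chi(n)\leg tn q^{tn^2}.
\end{equation}
Here $t$ runs over the positive integers with no prime factor in $\PP$, and $n$
over the positive integers with all prime factors in $\PP$.
\end{theorem}

\begin{remark}
The hypothesis gives no transformation law for $f$. The weight $\frac12$ and the
theta shadow both come out of the proof. If $\PP$ contains every prime not
dividing $N$, then the inner sums in \eqref{eq:e} are classical theta series when
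$\chi$ is even, and partial theta series when $\chi$ is odd. The main work is in
the range $k<1$. For $k>1$ the theorem follows from Section \ref{sec:free} and
the Serre--Stark theorem.
\end{remark}

For eigenforms the statement becomes simpler, and the eigenvalues are forced.

\begin{cor}\label{cor:eigen}
Let $k=\frac12$ and $f\in\A$, and suppose that $T_pf-\lambda_pf\in M_{1/2}^!$ for
every prime $p\nmid N$. Then either $f$ is the sum of an element of $M_{1/2}^!$
and a series \eqref{eq:e}, or $f$ is a mock theta function with nonzero shadow.
In the second case there is an odd Dirichlet character $\psi$ such that
\[
\prod_{p\nmid N}\bigl(1-\lambda_pp^{-s}+\chi(p)^2p^{-1-2s}\bigr)^{-1}
=L(s,\psi)\,L(s+1,\psi).
\]
\end{cor}

A relation at one prime is not enough for Theorem \ref{thm:main}. It does however
imply an identity of Ramanujan's kind.

\begin{theorem}\label{thm:one}
Let $k<1$, let $p\nmid N$ be prime, and suppose that $f=\sum a(n)q^n\in\A$
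satisfies $T_pf-\lambda f\in M_k^!$. Then $X^2-\lambda X+\beta$ has a root
$\gamma$ such that
\begin{equation}\label{eq:ram}
\sum_n\Bigl(\gamma\,a(n)-\alpha\leg np a(n)-\beta\,a(n/Q)\Bigr)q^n
\end{equation}
is a weakly holomorphic modular form of weight $k$ on a congruence subgroup. If
$p\nmid m$, then
\[
\sum_{n\equiv m\ (\mathrm{mod}\ p)}a(n)q^n
\]
is also such a form, except possibly when $k=\frac12$ and
$\lambda=\chi(p)\leg mp\bigl(1+\frac1p\bigr)$.
\end{theorem}

\begin{remark}
In the example \eqref{eq:example} the modular classes are those with
$\leg{-m}{p}=-1$. This is the condition which appears in the theorem of
Bringmann, Ono and Rhoades \cite{BOR} on rank differences.
\end{remark}

We now describe the closest earlier work. Bruinier and Ono \cite{BrO} showed,
for harmonic Maass forms of weight $1/2$, that theta shadows lead to algebraic
coefficients, while shadows attached to weight $2$ newforms lead to
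transcendental coefficients at the discriminants where a twisted $L$-derivative
is nonzero. Li and Schwagenscheidt \cite{LS} constructed mock theta functions
with integer coefficients for all unary shadows. Griffin, Ono and Rolen
\cite{GOR} compared the modern definition with Ramanujan's. There are
characterizations and uniqueness theorems due to Kac and Wakimoto \cite{KW},
Cheng and Duncan \cite{CD}, and Costin, Dunne and Saraeb \cite{CDS}. All of these
start from functions with a given transformation law. The shape of Theorem
\ref{thm:main} is closer to that of the theorem of Adamczewski and Bell
\cite{AB}, that a power series satisfying Mahler equations in two independent
bases is rational.

The proof has three steps.
\begin{enumerate}
\item[(i)] The space $H_k/M_k$ is free over the algebra generated by two Hecke
operators. Relations at two primes therefore produce a candidate $F\in H_k$.
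\item[(ii)] A relation at $p$ expresses \eqref{eq:ram} as a rapidly convergent
$p$-adic sum of modular forms. An integer series which converges in the unit disc
and has such an expression must itself be modular.
\item[(iii)] It follows that the operator in \eqref{eq:ram} kills the
non-holomorphic part of $F$. This can only happen in weight $\frac12$, and only
for the eigenvalues of a unary theta series.
\end{enumerate}
Corrections like \eqref{eq:ram} are known to turn mock modular forms into
$p$-adic modular forms; see Guerzhoy, Kent and Ono \cite{GKO}, Bringmann,
Guerzhoy and Kane \cite{BGK}, and Candelori and Castella \cite{CC}. Step (ii) is
an instance of arithmetic algebraization in the style of Borel, Dwork, Andr\'e
\cite{An}, and Bost and Chambert-Loir \cite{BC}. The idea of playing
overconvergence against integrality for modular forms appears in Calegari
\cite{Ca}. We give a direct proof of what we need, using Siegel's lemma and a
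trace argument of Serre \cite{Se}.

In Section \ref{sec:prelim} we collect known results and calculate orders at
cusps. Step (i) is carried out in Section \ref{sec:free}. Section \ref{sec:one}
contains step (ii) and the proof of Theorem \ref{thm:one}, and Section
\ref{sec:two} contains step (iii) and the proof of Theorem \ref{thm:main}. In
Section \ref{sec:ex} we show that one cannot drop integrality, use only one
prime, or allow $k=1$.

\section{Preliminaries}\label{sec:prelim}

Let $\theta(z)=\sum_{n\in\Z}q^{n^2}$. For a rational matrix
$B=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive
determinant we put
\[
G|B=(\det B)^{k/2}(cz+d)^{-k}G(Bz).
\]
This is a group action up to roots of unity, which will play no part. The function
$\theta$ has no zeros in $\mathfrak h$. For $A\in\SL$, and in weight $\frac12$,
\begin{equation}\label{eq:theta}
\theta|A\in(\text{root of unity})\cdot2^{\Z/2}\cdot q^{\nu}
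\bigl(1+q^{1/4}\,\Z[i][[q^{1/4}]]\bigr),\qquad \nu\in\{0,\tfrac14\}.
\end{equation}
If $F\in H_k$ then $F/\theta^{2k}$ is invariant under $\Gamma_1(N)$. Hence all
exponents in the expansion of $F|A$ lie in $\frac1N\Z$.

We also need forms of unspecified level. Let $\HH_k$ be the space of functions
$G$ on $\mathfrak h$ with the following properties:
\begin{itemize}
\item $G$ is annihilated by the weight $k$ Laplacian;
\item $G/\theta^{2k}$ is invariant under a subgroup of finite index in $\SL$;
\item for each $A\in\SL$, the function $G|A$ differs from a finite sum
$\sum_{\nu\ge0}c_\nu q^{-\nu}$ by a function which decays exponentially as
$\Im z\to\infty$.
\end{itemize}
This space contains $H_k$ and is stable under $G\mapsto G|B$. It contains a
nonzero constant only if $k=0$. For the cusp $x=A\infty$ we let $\rho_G(x)$ be the
largest $\nu$ with $c_\nu\neq0$, or $0$ if there is none. We put
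$\rho(G)=\max_x\rho_G(x)$.

\begin{theorem}[Bruinier and Funke \cite{BF}, Propositions 3.5 and 3.11]
\label{thm:BF}\leavevmode
\begin{enumerate}
\item[(i)] If $G\in\HH_k$ and $\rho(G)=0$, then $G$ is a holomorphic modular form.
\item[(ii)] At each cusp of $\Gamma_0(N)$ prescribe a finite sum of negative powers
of $q$, compatible with the transformation law under the stabilizer of the cusp.
Then some $F\in H_k$ has these polar parts.
\end{enumerate}
\end{theorem}

\begin{remark}
The results are stated in \cite{BF} for Weil representations. The proofs, by
Stokes' theorem and Serre duality, are the same in the present setting.
\end{remark}

Given the prime $p$, we fix a real-valued extension $v$ of the $p$-adic valuation
to $\C$, with $v(p)=1$. For a $q$-series $f$ we let $v(f)$ be the infimum of the
valuations of its coefficients. Thus $v(f)>-\infty$ for $f\in\A$.

\begin{theorem}[The $q$-expansion principle; \cite{DR}, Chapter VII, \S3]
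\label{thm:qexp}
Let $X$ be a modular function on $\Gamma(M)$ which is holomorphic on
$\mathfrak h$ and has algebraic coefficients, and let $A\in\SL$. Then the
coefficients of $X\circ A$ lie in a number field and have bounded denominators.
If $p\nmid M$ then $v(X\circ A)=v(X)$.
\end{theorem}

\begin{theorem}[Shimura \cite{Sh73}, Sturm \cite{St}, Cipra \cite{Ci}]
\label{thm:shim}
The space of cusp forms of weight $\frac32$ and character $\overline\chi$ on
$\Gamma_0(N)$ is the direct sum of two Hecke-stable subspaces. The first is
spanned by unary theta series $\sum\psi(n)\,n\,q^{tn^2}$ with $t\mid N$, and these
have eigenvalue $\overline\chi(p)\leg{-t}{p}(p+1)$ at $p\nmid N$. On the second the
eigenvalues at $p$ are those of cusp forms of weight $2$, and so have absolute
value at most $2\sqrt p$.
\end{theorem}

Let $\Aa$ be the $\Qb$-span of the series in $\Z((q))$ which converge for
$0<|q|<1$. Then $\A=\C\otimes_{\Qb}\Aa$. Both spaces are rings stable under
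$T_p$, and they contain $\theta^{\pm1}$ and $\Delta^{\pm1}$, where $\Delta$ is the
discriminant function.

\begin{lemma}\label{lem:inA}
The space $M_k^!$ is spanned by elements of $\Aa$. Every mock theta function of
weight $\frac12$ lies in $\A$.
\end{lemma}

\begin{proof}
For large $m$, multiplication by $\Delta^m\theta^{-2k}$ takes a given element of
$M_k^!$ to a cusp form of weight $12m$ with a character on $\Gamma_0(N)$. The cusp
forms of this weight on $\Gamma_1(N)$ have a basis with integer coefficients
\cite[Theorem 3.52]{Sh71}, and each character subspace is defined over $\Qb$.
This gives the first statement.

By \cite[Theorem 1.1]{LS}, each series $\sum_{n\equiv a\ (2m)}nq^{n^2/4m}$ is, up
to a nonzero factor, the shadow of a harmonic Maass form on a congruence subgroup
whose holomorphic part has integer coefficients. After rescaling $z$, we see that
any mock theta function of weight $\frac12$ differs from an element of $\A$ by a
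weakly holomorphic form on some $\Gamma_1(N')$. The first statement applies to
this form.
\end{proof}

We write $T_p=U+\alpha L+\beta V$, where $U$, $L$ and $V$ replace the coefficient
$a(n)$ by $a(Qn)$, $\leg np a(n)$ and $a(n/Q)$ respectively. On functions of
period $1$ they are given by
\[
UG=\frac1Q\sum_{b\bmod Q}G\Bigl(\frac{z+b}Q\Bigr),\qquad
LG=\frac1{\mathfrak g}\sum_{b\bmod p}\leg bp G\Bigl(z+\frac bp\Bigr),\qquad
VG=G(Qz),
\]
where $\mathfrak g$ is the quadratic Gauss sum. The operators $T_p$ commute with
one another and preserve $M_k$, $M_k^!$ and $H_k$. For $F$ as in \eqref{eq:F} we
define the formal series
\[
F^\flat=\sum_{n\ge1}b(n)q^{-n}.
\]
Then $U$, $L$ and $V$ act on $F^+$ and on $F^\flat$ by the formulas above. The
series $F^\flat$ with $F\in H_k$ form a finite-dimensional space. Hence $F^+$ is
always $T_p$-finite modulo $M_k^!$.

We write cusps as $x=a/c$ in lowest terms, with $\infty=1/0$. We let
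$\rho_\infty(G)$ be the maximum of $\rho_G(a/c)$ over the cusps with $p\mid c$.

\begin{lemma}\label{lem:orders}
Let $G\in\HH_k$ have period $1$.
\begin{enumerate}
\item[(i)] We have $\rho_\infty(UG)\le\rho_\infty(G)/Q$.
\item[(ii)] If $\rho_\infty(G)=0$ then $\rho(UG)\ge Q\rho(G)$.
\item[(iii)] If $x=a/c$ and $p^2\mid c$, then $\rho_{LG}(x)\le\rho(G)$ and
$\rho_{VG}(x)=Q\rho_G(Qx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be an integer matrix of determinant $D>0$, and let $A\in\SL$ have first
column $(a,c)^{T}$. If $e$ is the greatest common divisor of the entries of
$B(a,c)^T$, then
\begin{equation}\label{eq:BA}
BA=A'\begin{pmatrix}e&*\\0&D/e\end{pmatrix}\qquad\text{with }A'\in\SL .
\end{equation}
Therefore $\rho_{G|B}(x)=(e^2/D)\,\rho_G(Bx)$.

For $U$ we take $B=\left(\begin{smallmatrix}1&b\\0&Q\end{smallmatrix}\right)$, so
that $e=\gcd(a+bc,Q)$. If $p\mid c$ then $e=1$, and $p$ divides the denominator of
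$Bx$. This gives (i).

In (ii), choose $x'=a'/c$ with $p\nmid c$ and $\rho_G(x')=\rho(G)$, and take
$x=Qx'$. The term $b=0$ has $e=Q$ and order $Q\rho(G)$ at $x$. For the other terms
$e<Q$, so that $p$ divides the denominator of $Bx$ and there is no pole.

In (iii), the matrices $\left(\begin{smallmatrix}p&b\\0&p\end{smallmatrix}\right)$
have $e=p$, and $\left(\begin{smallmatrix}Q&0\\0&1\end{smallmatrix}\right)$ has
$e=Q$.
\end{proof}

\begin{cor}\label{cor:U}
Let $G\in\HH_k$ have period $1$ and let $\gamma\ne0$. If $\rho(UG-\gamma G)=0$, then
$G$ is a holomorphic modular form.
\end{cor}

\begin{proof}
The functions $G$ and $UG$ have the same order at every cusp. Part (i) of the
lemma gives $\rho_\infty(G)=0$, and then part (ii) gives $\rho(G)=0$. Now apply
Theorem \ref{thm:BF}(i).
\end{proof}

\section{Harmonic Maass forms as a Hecke module}\label{sec:free}

\begin{lemma}\label{lem:growth}
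For $F\in H_k$ we have $\rho(T_pF)=Q\rho(F)$. If $F^+$ is $T_p$-finite, then
$F\in M_k$.
\end{lemma}

\begin{proof}
Since $p\nmid N$, every $\Gamma_0(N)$-class of cusps contains a cusp $x=a/c$ with
$p^2\mid c$. Every class also contains $Qx$ for some such $x$. At these cusps $UF$
and $LF$ have order at most $\rho(F)$, and $VF$ has order $Q\rho_F(Qx)$, by Lemma
\ref{lem:orders}. As $\beta\neq0$, the first statement follows.

If $F^+$ is $T_p$-finite, there is a polynomial $P\ne0$ such that $P(T_p)$ kills
both $F^+$ and $F^\flat$. Then $0=\rho(P(T_p)F)=Q^{\deg P}\rho(F)$, and so
$F\in M_k$.
\end{proof}

\begin{prop}\label{prop:free}
Let $p$ and $r$ be distinct primes not dividing $N$. Then $H_k/M_k$ is a free
module over the polynomial ring $\C[T_p,T_r]$.
\end{prop}

\begin{proof}
For an integer $n\ge1$ let
\[
\mathrm{gr}_n=\{F\in H_k:\rho(F)\le n/N\}\big/\{F\in H_k:\rho(F)\le(n-1)/N\}.
\]
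By Theorem \ref{thm:BF}, these are the graded pieces of an exhaustive filtration
of $H_k$ beginning with $M_k$. The dimension of $\mathrm{gr}_n$ is the number of
cusps of $\Gamma_0(N)$ at which the exponent $-n/N$ is allowed, and this depends
only on $n$ mod $N$.

By Lemma \ref{lem:growth}, $T_p$ induces an injection
$\mathrm{gr}_n\to\mathrm{gr}_{Qn}$. Some power of $Q$ is congruent to $1$ mod $N$,
so the dimensions of $\mathrm{gr}_n,\mathrm{gr}_{Qn},\mathrm{gr}_{Q^2n},\dots$ are
both nondecreasing and periodic. Hence the injection is an isomorphism. The same
holds for $T_r$, with $Q$ replaced by the corresponding power $Q'$ of $r$.

Every positive integer is uniquely of the form $Q^i(Q')^jn$ with $Q\nmid n$ and
$Q'\nmid n$. Lifts of bases of the spaces $\mathrm{gr}_n$, for these $n$, therefore
form a basis of $H_k/M_k$ over $\C[T_p,T_r]$.
\end{proof}

\begin{cor}\label{cor:F}
Let $\PP$ be a set of at least two primes not dividing $N$, and let $f$ be any
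Laurent series which is $T_p$-finite modulo $M_k^!$ for all $p\in\PP$. Then there
is an $F\in H_k$ such that $f-F^+$ is $T_p$-finite for all $p\in\PP$. It is unique
modulo $M_k$.
\end{cor}

\begin{proof}
Choose distinct $p,r\in\PP$ and nonzero polynomials $P,P'$ such that $g=P(T_p)f$
and $g'=P'(T_r)f$ lie in $M_k^!$. Then
\[
P'(T_r)g=P(T_p)g'.
\]
The elements $P(T_p)$ and $P'(T_r)$ are coprime in $\C[T_p,T_r]$. By Proposition
\ref{prop:free} there is thus an $F\in H_k$ with $P(T_p)F-g\in M_k$. It follows that
$P(T_p)(f-F^+)\in M_k$. Since $M_k$ is finite-dimensional, $e=f-F^+$ is
$T_p$-finite.

Now let $s\in\PP$. Both $f$ and $F^+$ are $T_s$-finite modulo $M_k^!$, so
$P''(T_s)e\in M_k^!$ for some $P''\ne0$. This form is $T_p$-finite, and so lies in
$M_k$ by Lemma \ref{lem:growth}. Hence $e$ is $T_s$-finite. Uniqueness also follows
from Lemma \ref{lem:growth}.
\end{proof}

\section{A relation at one prime}\label{sec:one}

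In this section $p\nmid N$ is fixed. Let $\gamma$ be a root of
$X^2-\lambda X+\beta$, and define
\[
S_\gamma=1-\frac\alpha\gamma L-\frac\beta\gamma V .
\]
The series \eqref{eq:ram} is $\gamma S_\gamma f$. Since $UV=1$ and $UL=0$, we have
\begin{equation}\label{eq:factor}
(U-\gamma)S_\gamma=T_p-\lambda .
\end{equation}
We call $\lambda$ \emph{singular} if $k=\frac12$ and
$\lambda=\pm\chi(p)(1+\frac1p)$.

\begin{lemma}\label{lem:root}
Let $k<1$ and $\lambda\in\C$.
\begin{enumerate}
\item[(i)] There is a root $\gamma$ with $v(\gamma)<0$. If $\lambda$ is not
singular, we may also arrange that $\gamma\ne\pm\alpha$.
\item[(ii)] If $\gamma\ne\pm\alpha$, then $S_\gamma$ is injective on formal series
$\sum_{n\ne0}a(n)q^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of the roots is $\beta$, and $v(\beta)<0$. So some root has negative
valuation. If one root is $\pm\alpha$, then $k\notin\Z$ and the other root is
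$\pm p\alpha$, of valuation $k-\frac12$. We may use this other root unless
$k=\frac12$, and in that case $\lambda=\pm(p+1)\alpha$ is singular.

For (ii), take $n$ with $a(n)\ne0$ and $|n|$ least. The coefficient of $q^n$ in the
image is $\bigl(1-\frac\alpha\gamma\leg np\bigr)a(n)\neq0$.
\end{proof}

The main result of this section is

\begin{theorem}\label{thm:alg}
Let $\gamma\in\Qb$ satisfy $v(\gamma)<0$. Suppose that $h\in\Aa$, and that
$g=Uh-\gamma h$ lies in $M_k^!$. Then $h$ is a weakly holomorphic modular form of
weight $k$ on a congruence subgroup.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:alg} -- Part 1 -- A Sturm bound}

Let $\Gamma=\Gamma_1(N)$ and $\Gamma'=\Gamma\cap\Gamma_0(p)$. Let $\mathcal R$ be
the ring of modular functions on $\Gamma'$ which are holomorphic on $\mathfrak h$
and have algebraic coefficients. For $X\in\mathcal R$ put
\[
w(X)=\min_{A\in\SL}v(X\circ A)\le v(X).
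\]
The following bound does not involve the orders of the poles at cusps $a/c$ with
$p\nmid c$. In our application those orders grow exponentially.

\begin{lemma}\label{lem:sturm}
Let $X\in\mathcal R$ be nonzero, and let $q^n$ be the first term of $X$ whose
coefficient has valuation $v(X)$. Then
\[
n\le C_1\bigl(1+\rho_\infty(X)+v(X)-w(X)\bigr),
\]
where $C_1$ depends only on $N$ and $p$.
\end{lemma}

\begin{proof}
We may assume that $v(X)=0$. The function $E(z)=\Delta(z)/\Delta(pz)$ is invariant
under $\Gamma_0(p)$ and lies in $q^{1-p}(1+q\Z[[q]])$. If $A\in\SL$ is not in
$\Gamma_0(p)$, then
\[
E(Az)=p^{12}\,\Delta(z)\Big/\Delta\Bigl(\frac{z+b}p\Bigr)
\]
for some integer $b$, so that $v(E\circ A)=12$. Let $m$ be the least integer with
$12m>-w(X)$, and form the trace
\[
Y=\sum_{A\in\Gamma'\backslash\Gamma}(XE^m)\circ A .
\]
This is a modular function on $\Gamma$.

Let $B\in\SL$. Exactly one of the $p+1$ matrices $AB$ lies in $\Gamma_0(p)$. The
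corresponding term of $Y\circ B$ has a pole of order at most
$\rho_\infty(X)+(p-1)m$, and all the other terms have positive valuation. Taking
$B=I$, we find that $v(Y)=0$ and that the reduction of $Y$ has order $n-(p-1)m$.
By Theorem \ref{thm:qexp}, $v(Y\circ B)=0$ for every $B$. The reduction of
$Y\circ B$ has order at least $-\rho_\infty(X)-(p-1)m$.

Let $\mu=[\SL:\Gamma]$. The product of the $\mu$ functions $Y\circ B$, for
$B\in\Gamma\backslash\SL$, is a polynomial in the modular invariant $J(z)$. Its
reduction is nonzero, and therefore has order at most $0$ in $q$. Thus
\[
n\le\mu\bigl(\rho_\infty(X)+(p-1)m\bigr),
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg} -- Part 2 -- A $p$-adic expansion}

After multiplying by an integer, we may assume that $g$ and $h$ have coefficients
in the ring of integers of a number field $K$ containing $\gamma$. Put
$d=[K:\Q]$, $\eta=-v(\gamma)>0$, and
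\[
\varphi=h/\theta^{2k},\qquad g_j=-(U^{j-1}g)/\theta^{2k}\quad(j\ge1).
\]
Iterating $h=\gamma^{-1}(Uh-g)$ gives
\begin{equation}\label{eq:exp}
v\Bigl(\varphi-\sum_{j<m}\gamma^{-j}g_j\Bigr)\ge m\eta\qquad(m\ge1).
\end{equation}
The operator $U$ preserves the weakly holomorphic forms of weight $k$ and
character $\chi$ on $\Gamma_0(Np)$. Hence $g_j\in\mathcal R$. We claim that there
is a constant $C$, independent of $j$, such that
\begin{equation}\label{eq:gj}
v(g_j)\ge0,\qquad \rho_\infty(g_j)\le C,\qquad w(g_j)\ge-Cj .
\end{equation}

The first inequality is clear. The second follows from Lemma \ref{lem:orders}(i)
and \eqref{eq:theta}. For the third we use
\[
U^ig=Q^{i(k/2-1)}\sum_{b\bmod Q^i}g\Big|\begin{pmatrix}1&b\\0&Q^i\end{pmatrix}.
\]
By \eqref{eq:BA}, $(U^ig)|A$ is a sum of series, each obtained from some $g|A'$
with $A'\in\SL$ by rescaling the exponents and multiplying the coefficients by
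roots of unity and by a power of $p$ with exponent $O(i)$. The valuations
$v(g|A')$ are bounded below by Theorem \ref{thm:qexp}. As $p$ is odd, division by
$\theta^{2k}|A$ does not change the valuation, by \eqref{eq:theta}. This proves
\eqref{eq:gj}.

\subsection{Proof of Theorem \ref{thm:alg} -- Part 3 -- Algebraicity}

We show that $\varphi$ is algebraic over $\Q(J)$. Let $\delta>0$ be a small number
to be chosen, and let $D$ be a large integer. Since $\varphi\in\Aa$, all of its
Galois conjugates converge for $0<|q|<1$. Let $B_\delta\ge1$ bound these
conjugates and $J$ on the circle $|q|=e^{-\delta}$. For $0\le a,b<D$, the
coefficient of $q^n$ in $\varphi^aJ^b$ is an integer of $K$, and all its
conjugates have absolute value at most $B_\delta^{2D}e^{\delta n}$.

Put $n_0=\lfloor D^2/(4d)\rfloor$. We look for rational integers $c_{ab}$, not all
zero, such that
\[
\Phi=\sum_{0\le a,b<D}c_{ab}\,\varphi^aJ^b=O(q^{n_0}).
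\]
In terms of an integral basis of $K$, this is a system of $d(n_0+O(D))\le D^2/2$
linear equations over $\Z$ in $D^2$ unknowns. By Siegel's lemma it has a nonzero
solution with
\[
|c_{ab}|\le\exp\bigl(\delta n_0+O_\delta(D)\bigr).
\]
Suppose that $\Phi\ne0$, and let $\kappa q^\ell$ be its leading term, so that
$\ell\ge n_0$. Every conjugate of the algebraic integer $\kappa$ has absolute
value at most $\exp(2\delta\ell+O_\delta(D))$. Taking the norm gives
\begin{equation}\label{eq:upper}
v(\kappa)\log p\le2d\,\delta\,\ell+O_\delta(D).
\end{equation}

Next let $m=\lfloor v(\kappa)/\eta\rfloor+1$, and define
\[
X=\sum_{0\le a,b<D}c_{ab}J^b\sum_{j<m}\gamma^{-j}
\sum_{j_1+\dots+j_a=j}g_{j_1}\cdots g_{j_a}\in\mathcal R .
\]
For $a=0$ the inner double sum means $1$. By \eqref{eq:exp} and \eqref{eq:gj},
\[
v(\Phi-X)\ge m\eta>v(\kappa),\qquad \rho_\infty(X)\le(C+1)D,\qquad w(X)\ge-Cm .
\]
The first inequality shows that $v(X)=v(\Phi)\le v(\kappa)$, and that this
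valuation is not attained by any term of $X$ before $q^\ell$. Lemma
\ref{lem:sturm} now gives
\begin{equation}\label{eq:lower}
\ell\le C_2\bigl(D+v(\kappa)\bigr),
\end{equation}
where $C_2$ is independent of both $D$ and $\delta$.

Choose $\delta=(\log p)/(4dC_2)$. Then \eqref{eq:upper} and \eqref{eq:lower} give
$\ell\le\frac12\ell+O(D)$. This contradicts $\ell\ge n_0$ when $D$ is large. Hence
$\Phi=0$.

Thus $\varphi$ is a root of a nonzero polynomial with coefficients in $\Z[J]$. So
is $\varphi\circ A$ for each $A\in\SL$, and all of these functions are holomorphic
on $\mathfrak h$. There are therefore only finitely many of them, and each is
bounded by a power of $|J|$ as $\Im z\to\infty$. This means that $\varphi$ is a
modular function on a subgroup of finite index.

The same argument applies to the Galois conjugates of $\varphi$, which satisfy the
same equation. So $\varphi$ is a linear combination of modular functions on
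subgroups of finite index, each holomorphic on $\mathfrak h$ and with rational
integer coefficients. Calegari, Dimitrov and Tang \cite[Theorem 1.0.1]{CDT} proved
that a weakly holomorphic form of integral weight on a subgroup of finite index,
whose expansion lies in $\Z[[q]]$, is modular on a congruence subgroup. We apply
this after multiplying by a power of $\Delta$, and the proof is complete. \qed

\begin{remark}
The proof of Theorem \ref{thm:main} needs only that $h\in\HH_k$. It therefore does
not depend on \cite{CDT}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:one}}

We first pass from algebraic to complex coefficients.

\begin{prop}\label{prop:S}
Suppose that $f\in\A$ and $(T_p-\lambda)f\in M_k^!+\C$. Let $\gamma$ be a root of
$X^2-\lambda X+\beta$ with $v(\gamma)<0$. Then $S_\gamma f=h+c$, where $h$ is a
weakly holomorphic form of weight $k$ on a congruence subgroup and $c$ is a
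constant.
\end{prop}

\begin{proof}
Let $W=M_k^!+\C$. The result is clear if $f\in W$, so suppose that $f\notin W$. By
Lemma \ref{lem:inA},
\[
\A/W=\C\otimes_{\Qb}\bigl(\Aa/(W\cap\Aa)\bigr),
\]
and $T_p$ is defined over $\Qb$. Write the class of $f$ as $\sum c_iw_i$, where the
$w_i$ lie in $\Aa/(W\cap\Aa)$ and the $c_i\in\C$ are linearly independent over
$\Qb$. The equation $\sum c_iT_pw_i=\lambda\sum c_iw_i$ shows that the $\Qb$-span of
the $w_i$ is stable under $T_p$. Hence $\lambda$ is algebraic, and the class of $f$
is a linear combination of $\lambda$-eigenvectors defined over $\Qb$.

By linearity we may now assume that $f\in\Aa$ and $(T_p-\lambda)f=g+c_0$, with
$g\in M_k^!$ and $c_0\in\Qb$. By \eqref{eq:factor}, the series
$h=S_\gamma f-c_0/(1-\gamma)$ satisfies $(U-\gamma)h=g$. So Theorem \ref{thm:alg}
applies.
\end{proof}

Now let $f$ be as in Theorem \ref{thm:one}, and choose $\gamma$ by Lemma
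\ref{lem:root}(i). Write $S_\gamma f=h+c$ as in the proposition. Applying
$U-\gamma$ shows that $(1-\gamma)c\in\HH_k$, so that $c=0$ or $k=0$. In both cases
\eqref{eq:ram} is modular on a congruence subgroup.

The part of \eqref{eq:ram} with $n\equiv m\pmod p$ is then modular as well. For
$p\nmid m$ it equals
\[
\Bigl(\gamma-\alpha\leg mp\Bigr)\sum_{n\equiv m\ (\mathrm{mod}\ p)}a(n)q^n .
\]
By our choice of $\gamma$, the factor in front can vanish only when $k=\frac12$. In
that case $\gamma=\alpha\leg mp$ gives $\lambda=\chi(p)\leg mp(1+\frac1p)$. \qed

\section{Relations at two primes}\label{sec:two}

We begin with the series which satisfy a Hecke relation with no error term.

\begin{lemma}\label{lem:finite}
Let $k<1$, and let $e=\sum a(n)q^n\in\A$ be $T_p$-finite.
\begin{enumerate}
\item[(i)] If $(T_p-\lambda)^me=0$ and $\lambda$ is not singular, then $e$ is
constant. In particular, $e$ is constant whenever $k\ne\frac12$.
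\item[(ii)] If $k=\frac12$, then $a(n)=0$ for $n<0$, and for $p\nmid n$ and $j\ge0$
we have
\begin{equation}\label{eq:chain}
a(p^{2j+1}n)=0,\qquad a(p^{2j}n)=\Bigl(\chi(p)\leg np\Bigr)^ja(n).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $U$, $L$ and $V$ preserve the constants and also the series with
constant term zero. So we may assume that $a(0)=0$. Note that if $v(\gamma)<0$ then
$U-\gamma$ is injective on $\A$. Indeed, $Uh=\gamma h$ implies
$v(h)\le v(Uh)=v(\gamma)+v(h)$, which forces $h=0$.

If $\lambda$ is not singular, then \eqref{eq:factor} and Lemma \ref{lem:root} show
that $T_p-\lambda$ is injective on the elements of $\A$ with constant term zero.
This proves (i).

Now let $k=\frac12$ and $\lambda=\epsilon\chi(p)(1+\frac1p)$, where
$\epsilon=\pm1$. The roots are $\gamma=\epsilon\chi(p)/p$ and
$\gamma'=\epsilon\chi(p)$. If $(T_p-\lambda)e=0$ then $S_\gamma e=0$; that is,
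\[
\Bigl(1-\epsilon\leg np\Bigr)a(n)=\gamma'a(n/p^2)\qquad\text{for all $n$.}
\]
Hence $Ue=\gamma'e$, and if $p^2\nmid n$ then $a(n)=0$ unless $\leg np=\epsilon$.
This gives \eqref{eq:chain}. Since $e$ has only finitely many negative powers of
$q$, it has none.

It remains to show that every generalized eigenvector is an eigenvector. Suppose
that $(T_p-\lambda)e'=e$, where $e'\in\A$ and $e$ is an eigenvector as above. Then
$U-\gamma$ kills $S_\gamma e'-e/(\gamma'-\gamma)$, and so
$e=(\gamma'-\gamma)S_\gamma e'$. The right side has no term $q^n$ with
$\leg np=\epsilon$. Therefore $e=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} -- Part 1 -- The shadow}

We saw in Section \ref{sec:prelim} that $F^+$ is $T_p$-finite modulo $M_k^!$ for
every $F\in H_k$. So the condition in the theorem is sufficient.

Conversely, let $\mathcal T$ be the space of all $f\in\A$ which are $T_p$-finite
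modulo $M_k^!$ for every $p\in\PP$. For $f\in\mathcal T$, Corollary \ref{cor:F}
gives $f=F^++e$ with $e$ satisfying (ii). We must prove (i).

If $k\ge2$ there are no nonzero cusp forms of weight $2-k$, and so $F\in M_k^!$. If
$k=\frac32$, the shadow has weight $\frac12$. It is then a linear combination of
unary theta series by the theorem of Serre and Stark \cite{SS}.

From now on $k<1$. Fix $p\in\PP$. By the uniqueness in Corollary \ref{cor:F}, the
rule $\sigma(f)=F^\flat$ defines a linear map from $\mathcal T$ to a
finite-dimensional space, and it commutes with $T_p$.

\begin{prop}\label{prop:sing}
Every eigenvalue of $T_p$ on $\sigma(\mathcal T)$ is singular.
\end{prop}

\begin{proof}
Suppose that $\lambda$ is not singular, and that $f\in\mathcal T$ satisfies
\[
\sigma(f)=F^\flat\ne0,\qquad (T_p-\lambda)F^\flat=0 .
\]
We have $(T_p-\lambda)^mP(T_p)f\in M_k^!$ for some $m\ge1$ and some polynomial $P$
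with $P(\lambda)\ne0$. Replacing $f$ by $P(T_p)f$, we may assume that
$(T_p-\lambda)^mf\in M_k^!$. Write
\[
(T_p-\lambda)f=g+e_1,\qquad g=(T_p-\lambda)F,\qquad e_1=(T_p-\lambda)(f-F^+).
\]
Here $g\in M_k^!$, because $g^\flat=0$. The series $e_1$ is $T_p$-finite, and it lies
in $\A$ by Lemma \ref{lem:inA}.

We claim that $e_1\in M_k+\C$. The series $(T_p-\lambda)^me_1$ lies in $M_k^!$ and is
$T_p$-finite, so it lies in $M_k$ by Lemma \ref{lem:growth}. Decompose $e_1$ into
generalized eigenvectors of $T_p$. The component for $\lambda$ is constant by Lemma
\ref{lem:finite}(i). Each of the other components is obtained from
$(T_p-\lambda)^me_1$ by applying a polynomial in $T_p$, and so lies in $M_k$. This
proves the claim.

Choose a root $\gamma$ with $v(\gamma)<0$ and $\gamma\ne\pm\alpha$. By Proposition
\ref{prop:S}, $S_\gamma f=h+c$ with $h\in\HH_k$ holomorphic on $\mathfrak h$ and $c$
constant. Put
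\[
G=S_\gamma F-h\in\HH_k .
\]
By \eqref{eq:factor},
\[
(U-\gamma)G=g-\bigl(g+e_1-(1-\gamma)c\bigr)\in M_k+\C .
\]
The left side lies in $\HH_k$, so the constant on the right vanishes unless $k=0$.
In either case $(U-\gamma)G$ has no poles at the cusps. By Corollary \ref{cor:U}, $G$
is holomorphic.

Therefore $S_\gamma F$ is holomorphic on $\mathfrak h$; that is,
$S_\gamma F^\flat=0$. Lemma \ref{lem:root}(ii) now gives $F^\flat=0$, which is a
contradiction.
\end{proof}

If $k\ne\frac12$ there are no singular eigenvalues. Hence $\sigma(\mathcal T)=0$ and
$F\in M_k^!$.

Let $k=\frac12$. The coefficients of $\xi F$ are proportional to
$n^{1/2}\,\overline{b(n)}$. It follows from \eqref{eq:T} that
\begin{equation}\label{eq:xi}
p\,\xi(T_pF)=T_p'(\xi F),
\end{equation}
where $T_p'$ is the Hecke operator of weight $\frac32$ and character
$\overline\chi$. By Proposition \ref{prop:sing}, $\xi F$ lies in a sum of
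generalized eigenspaces of $T_p'$ whose eigenvalues have absolute value $p+1$. As
$p+1>2\sqrt p$, Theorem \ref{thm:shim} shows that $\xi F$ is a linear combination of
unary theta series. This proves (i).

\subsection{Proof of Theorem \ref{thm:main} -- Part 2 -- The correction term}

Let $k<1$. By Part 1 and Lemma \ref{lem:inA} we have $F^+\in\A$, and hence
$e\in\A$. If $k\ne\frac12$ then $e$ is constant, by Lemma \ref{lem:finite}(i). If
$k=\frac12$, we apply Lemma \ref{lem:finite}(ii) for each $p\in\PP$. This gives
\eqref{eq:e}, where $c_t$ is the coefficient of $q^t$ in $e$. The proof of Theorem
\ref{thm:main} is complete. \qed

\subsection{Proof of Corollary \ref{cor:eigen}}

Let $\PP$ be the set of all primes not dividing $N$, and write $f=F^++e$ as in
Theorem \ref{thm:main}. If $\xi F=0$ we are in the first case. Otherwise $\chi$ is
even, and $T_pF^\flat=\lambda_pF^\flat$ for all $p\nmid N$. By Theorem
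\ref{thm:shim} and \eqref{eq:xi}, there is a divisor $t_0$ of $N$ such that
\[
\lambda_p=\psi(p)\Bigl(1+\frac1p\Bigr)\qquad(p\nmid N),
\]
where $\psi(n)=\chi(n)\leg{-t_0}{n}$ for $n$ prime to $N$, and $\psi(n)=0$ otherwise.
The character $\psi$ is odd, and the Euler product follows.

Now take a prime $p\equiv-1\pmod{8N}$. Then $\lambda_p=-(1+\frac1p)$. On the other
hand $\chi(p)\leg tp=1$ for every $t$ in \eqref{eq:e}, so that
$T_pe=(1+\frac1p)e$. Consequently
\[
2\Bigl(1+\frac1p\Bigr)e=(T_p-\lambda_p)f-(T_p-\lambda_p)F^+\in M^!_{1/2}.
\]
Thus $e\in M_{1/2}^!$, and $f$ is a mock theta function. \qed

\section{Examples}\label{sec:ex}

We show that three of the hypotheses in Theorem \ref{thm:main} are needed.

\subsection{Integrality}
Let $k<1$, and let $F\in H_k$ have a shadow which is not a combination of unary
theta series. Then $F^+$ converges for $0<|q|<1$, and it is $T_p$-finite modulo
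$M_k^!$ for every $p\nmid N$. By the uniqueness in Corollary \ref{cor:F}, it has no
decomposition of the kind given in the theorem.

\subsection{One prime}
Take $k=0$, $N=4$, $\chi$ trivial, and $p$ an odd prime. Let
\[
u(z)=q\prod_{n\ge1}\frac{(1-q^{4n})^8}{(1-q^n)^8},\qquad
h(z)=u(z)\,u(pz)\bigl(u(z)-u(pz)\bigr),
\]
and put
\[
f=\sum_{j\ge0}h(p^jz)\in\A .
\]
The function $u$ lies in $M_0^!$. The Atkin--Lehner involution $W_p$ of
$\Gamma_0(4p)$ interchanges $u(z)$ and $u(pz)$, so $h|W_p=-h$. The trace of $h|W_p$
to $\Gamma_0(4)$ is therefore $pUh-h$. Since $Vf=f-h$ and $Uf=f+Uh$, we obtain
\[
T_pf-\Bigl(1+\frac1p\Bigr)f=\frac1p\,(pUh-h)\in M_0^! .
\]
If $f$ were the sum of an element of $M_0^!$ and a $T_p$-finite series, then $f$
would lie in $M_0^!$ by Lemma \ref{lem:finite}. In that case $h=f(z)-f(pz)$ would
have $\rho_h(0)\in\frac14\Z$. But $\rho_u(0)=\frac14$, and so
$\rho_h(0)=\frac12+\frac1{4p}$.

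\subsection{Weight one}
When $k=1$ every shadow occurs. Let $F\in H_1$ be arbitrary; forms with a given
nonzero shadow exist by \cite{DL}. Let $P$ and $P'$ be the characteristic
polynomials of $T_p$ and $T_r$ on the space of series $G^\flat$ with $G\in H_1$.
They are monic and their coefficients are algebraic integers. The forms
$g=P(T_p)F$ and $g'=P'(T_r)F$ lie in $M_1^!\subset\A$.

There is a unique series $e\in q\,\C[[q]]$ which is killed by $P(T_p)$ and
$P'(T_r)$ and has prescribed coefficients at the exponents
\[
n_0p^ir^j,\qquad\gcd(n_0,pr)=1,\quad i<\deg P,\quad j<\deg P'.
\]
Choose these to cancel the coefficients of $F^+$, and let $f=F^++e$. Then
$P(T_p)f=g$ and $P'(T_r)f=g'$. For $n>0$ these two recurrences express the $n$th
coefficient of $f$ as a linear combination of coefficients of $g$ and $g'$ at
divisors of $n$. The multipliers are integers of a fixed number field, and their
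conjugates have size $n^{O(1)}$. Hence $f\in\A$.

So $f$ satisfies the hypothesis of Theorem \ref{thm:main} with $\PP=\{p,r\}$. If
$\xi F\ne0$, then Lemma \ref{lem:growth} shows that $f$ is not the sum of an element
of $M_1^!$ and a $T_p$-finite series.

\section{Concluding Remarks}

We do not know whether Theorem \ref{thm:main} remains true for formal series with
integer coefficients, with no assumption of convergence. Convergence is used in
Part 3 of the proof of Theorem \ref{thm:alg}. Without it, \eqref{eq:exp} still
determines the coefficients of $h$ as $p$-adic numbers, and one would have to show
directly that these cannot all be algebraic integers.

Theorem \ref{thm:one} concerns primes which do not divide the level. The identities
of Ramanujan and Garvan \cite{Ga} for $R(\zeta_p,q)$ concern the prime $p$ itself,
which does divide the level, and we have not recovered them. It would be
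interesting to have a converse theorem at such primes. One may also ask for a
similar characterization of mock modular forms of higher depth. Their shadows do
not lie in finite-dimensional Hecke modules, so a different formulation would be
needed.

\end{document}
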